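\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Equivariant Schr\"odinger maps on $\h^2$]{Global well-posedness and scattering for equivariant Schr\"odinger maps on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35P25, 35R01, 35L71, 58J45}
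\keywords{Schr\"odinger maps, Wave maps, Global well-posedness, Scattering, Hyperbolic spaces}

\begin{abstract}
We prove that equivariant Schr\"odinger maps from $\h^2$ to $\h^2$ are global for regular data of any energy. We also prove that $1$-equivariant Schr\"odinger maps from $\h^2$ to $\Sp^2$ which tend to the north pole at infinity and have energy below $4\pi$ are global and scatter. For the hyperbolic target, scattering to the constant map holds below energy $8\pi$ but fails at large energy. The same obstruction disproves a scattering conjecture of Lawrie, Oh and Shahshahani for wave maps from $\h^2$ to $\h^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for Schr\"odinger maps on the hyperbolic plane,
\begin{align}\label{SM}
\begin{cases}
\partial_t u=J\,\T(u), & u:\R\times\h^2\to\mathcal N,\\
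u(0)=u_0 .
\end{cases}
\end{align}
Here $\mathcal N$ is $\Sp^2$ or $\h^2$, $J$ is its complex structure, and $\T(u)$ is the tension field. Our goal is a large data theory for \eqref{SM} in the equivariant class.

\subsection{Setup}
Let $\kappa=\pm1$ be the curvature of the target. We realize $\mathcal N$ as the component of $\{u_3^2+\kappa(u_1^2+u_2^2)=1\}\subset\R^3$ containing the pole $\pp=(0,0,1)$, with the metric $du_1^2+du_2^2+\kappa\,du_3^2$. Then $\T(u)=\Delta u+\kappa|du|^2u$. The flow conserves the energy
\[
E(u)=\frac12\int_{\h^2}|du|^2\,dx .
\]
On $\R^2$ the energy is invariant under scaling, so \eqref{SM} is energy-critical.

Fix an integer $m\ge1$, and let $R_\alpha$ be the rotation by $\alpha$ about the $u_3$-axis. A map is \emph{$m$-equivariant} if $u(r,\theta)=R_{m\theta}u(r,0)$ in polar coordinates. For example, the holomorphic maps given in disc or stereographic coordinates by $\xi\mapsto\lambda\xi^m$ (with $|\lambda|<1$ if $\kappa=-1$) are $m$-equivariant harmonic maps of finite energy. Let $Q$ be one of them; $\lambda=0$ gives $Q\equiv\pp$. We call $u_0$ \emph{regular} if it is $m$-equivariant, maps the origin to $\pp$, and satisfies $u_0-Q\in H^k(\h^2;\R^3)$ for every $k$. We consider two cases:
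\begin{itemize}
\item[(H)] $\mathcal N=\h^2$, $m\geq1$, and $Q$ and $E(u_0)$ are arbitrary;
\item[(S)] $\mathcal N=\Sp^2$, $m=1$, $Q\equiv\pp$, and $E(u_0)<4\pi$.
\end{itemize}

\subsection{History}
On $\R^2$, Chang, Shatah and Uhlenbeck \cite{CSU} used a moving frame to reduce symmetric Schr\"odinger maps to cubic Schr\"odinger equations. Bejenaru, Ionescu, Kenig and Tataru proved small data global well-posedness without symmetry \cite{BIKT0}. They then treated large equivariant data, below energy $4\pi$ for the sphere \cite{BIKT1} and at all energies for the hyperbolic target \cite{BIKT2}. These solutions scatter. Slightly above $4\pi$, degree one maps into the sphere can blow up \cite{MRR,Pe}.

For the nonlinear Schr\"odinger equation on $\h^d$, dispersive and Morawetz estimates are due to Anker--Pierfelice \cite{AP} and Ionescu--Staffilani \cite{IS}. The defocusing energy-critical problem was solved by Ionescu, Pausader and Staffilani \cite{IPS} on $\h^3$, and recently by Zhang, Zheng and Zheng \cite{ZZZ} in high dimensions. Wilson and Yu \cite{WY} solved the radial mass-critical problem on $\h^3$.

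As far as we know, the previous global results for \eqref{SM} are perturbative. Huang, Wang and Zhao \cite{HWZ} studied case (S). They obtained local solutions below $4\pi$, and global solutions for small energy. Lawrie, L\"uhrmann, Oh and Shahshahani \cite{LLOS} proved that equivariant harmonic maps into $\h^2$, and some of those into $\Sp^2$, are asymptotically stable under small perturbations without symmetry.

For wave maps from $\h^2$ to $\h^2$, Lawrie, Oh and Shahshahani proved stability of the corotational harmonic maps \cite{LOS1}, and scattering of large corotational solutions for a range of $\lambda$ \cite{LOS2}. They also conjectured that every finite energy wave map whose data agree with a harmonic map $Q$ outside a compact set is global and scatters to $Q$; see \cite{LOS3} and the formulation in \cite{LMZ}.

\subsection{Motivation}
These works leave open whether large equivariant solutions of \eqref{SM} are global, and whether they disperse. The flat proofs use scaling throughout, and $\h^2$ has no scaling. The flat theory also suggests that a negatively curved target is the favorable one. We will see that on $\h^2$ this is correct for regularity and wrong for scattering.

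\subsection{Main results and discussion}
Below, $\Psi^\pm$ are the two complex components of $du$ in the Coulomb frame; see Section \ref{ssec gauge}. They satisfy $|\Psi^+|^2+|\Psi^-|^2=2|du|^2$.

\begin{theorem}\label{thm main}
Let $u_0$ be regular, assume \textup{(H)} or \textup{(S)}, and put $E=E(u_0)$.
\begin{enumerate}
\item The problem \eqref{SM} has a unique global solution with $u-Q\in C(\R;H^k)$ for all $k$. On every interval $I$ of length one, $\norm{du}_{L^4(I\times\h^2)}\le C(E,m)$.
\item In case \textup{(H)}, assume also that $Q\equiv\pp$ and $E<8\pi$. Then, in both cases,
\[
\norm{du}_{L^4(\R\times\h^2)}\le C(E,m).
\]
Moreover, there are $\Psi^\pm_\infty\in L^2(\h^2)$ such that, as $t\to+\infty$,
\[
\norm{\Psi^\pm(t)-e^{it\Delta_{\h^2}}\Psi^\pm_\infty}_{L^2(\h^2)}\to0,\qquad
\sup_x d(u(t,x),\pp)\to0 .
\]
The analogous statement holds as $t\to-\infty$.
\end{enumerate}
\end{theorem}

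The energy restriction in case (H) of part (2) cannot be removed. Let $X$ be the Killing field generating $R_\alpha$. Wave maps, that is, solutions of $\nabla_t\partial_tu=\T(u)$, conserve the energy and the charge
\[
E_w=\frac12\int_{\h^2}|\partial_tu|^2+|du|^2\,dx,\qquad q=\int_{\h^2}\langle\partial_tu,X(u)\rangle\,dx .
\]

\begin{theorem}\label{thm fail}
Let $\mathcal N=\h^2$, $Q\equiv\pp$ and $m\ge1$.
\begin{enumerate}
\item If $u_0$ is regular and $\int_{\h^2}(u_{0,3}-1)\,dx>4E(u_0)$, then the solution of \eqref{SM} satisfies
\begin{align}\label{eq nodecay}
\inf_t\norm{d(u(t),\pp)}_{L^4(\h^2)}>0 .
\end{align}
\item Let $u$ be a smooth wave map, with no symmetry, whose data equal $(\pp,0)$ outside a compact set. If $|q|>2E_w$, then \eqref{eq nodecay} holds on the lifespan of $u$.
\item Both hypotheses are met by smooth $m$-equivariant data which are trivial outside a compact set. Moreover, each flow has a smooth, nonstationary, time-periodic $m$-equivariant solution of finite energy which tends to $\pp$ at infinity.
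\end{enumerate}
\end{theorem}

Free waves on $\h^2$ with $H^1$ data decay in $L^4_x$, so \eqref{eq nodecay} excludes scattering. Thus the conjecture of \cite{LOS3} fails, for an open set of data.

\begin{remark}
The constant $4\pi$ is that of the flat theorem \cite{BIKT1}. We do not claim that $4\pi$ or $8\pi$ is optimal, and we do not study scattering to nonconstant $Q$. The counterexample has constant $Q$ and nonzero charge. It does not bear on the corotational conjecture of \cite{LOS2}, where the charge is zero.
\end{remark}

The key idea comes from Wilson and Yu \cite{WY}. They multiply a radial function by the square root of the volume density, as in \cite{Pi,BD}, and use this to import a sharp Euclidean estimate into hyperbolic space. In \cite{WY} the conjugation is exact and the imported estimate is bilinear. On $\h^2$ the conjugation leaves a bounded potential, and we import the nonlinear spacetime bound of \cite{BIKT1,BIKT2}. The use of a flat theorem as a black box follows \cite{IPS,WY}, but we need no profile decomposition.

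Two difficulties arise. The first is that the flat theorem applies only to fields obeying a nonlinear constraint, which the conjugation destroys. We restore the constraint by a correction that is bounded in $H^1$, although the fields are only bounded in $L^2$. Such a correction is negligible over short times.

The second difficulty is long-time control. We insert the Morawetz weight of \cite{IS} into a momentum identity of the type used in \cite{BIKT1}. The resulting expression is positive when a certain pointwise inequality holds, and for the sphere this inequality holds in the whole range $E<4\pi$. We then conclude by a variant of the scattering criterion of \cite{Tao,DM}. Theorem \ref{thm fail} comes from comparing energy and charge, as for Coleman's Q-balls \cite{Co,BF}.

Section \ref{sec prelim} sets up the gauge and the change of variables, and Section \ref{sec local} contains the local theory. In Section \ref{sec main} we deduce Theorem \ref{thm main} from Propositions \ref{prop key} and \ref{prop Mor}. Section \ref{sec euc} compares the hyperbolic and flat systems. The two propositions are proved in Sections \ref{sec key} and \ref{sec Mor}, and Theorem \ref{thm fail} in Section \ref{sec fail}.

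\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
We write
\[
s=\sinh r,\qquad c=\cosh r,\qquad \sigma=\tanh(r/2),
\]
and a prime denotes $\partial_r$. For functions of $r$, the norm of $L^p(r\,dr)$ is $\norm{\cdot}_p$ and that of $L^p(s\,dr)$ is $\norm{\cdot}_{p,s}$. Spacetime norms are taken with respect to $r\,dr\,dt$ unless $\h^2$ is indicated. Implicit constants may depend on $m$ and $E$.

\subsection{Hyperbolic geometry}
The metric of $\h^2$ is $dr^2+s^2d\theta^2$, and the radial part of the Laplacian is $\Delta_r=\partial_r^2+\frac cs\partial_r$. We will use the Poincar\'e inequality
\begin{align}\label{eq Poincare}
\norm{f}_{L^2(\h^2)}\le2\norm{\nabla f}_{L^2(\h^2)},\qquad f\in H^1(\h^2).
\end{align}

\subsection{The Coulomb gauge}\label{ssec gauge}
We follow \cite{CSU,BIKT1,HWZ}. Let $u$ be a solution with regular values. Since $\partial_ru$ and $\partial_t\partial_ru$ are integrable in $dr$ at infinity, there is a unit tangent vector $e$ along $u(t,\cdot,0)$ which is parallel in $r$ and has a prescribed, time-independent limit at $r=\infty$. Extend $e$ by equivariance. With indices $0,1,2$ for $t,r,\theta$, put
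\[
\psi_\alpha=\langle\partial_\alpha u,e\rangle+i\langle\partial_\alpha u,Je\rangle,\qquad
A_\alpha=\langle\nabla_\alpha e,Je\rangle,\qquad D_\alpha=\partial_\alpha+iA_\alpha .
\]
These quantities do not depend on $\theta$. We have $A_1=0$, $A_0(t,\infty)=0$ and $A:=A_2=mu_3$. Set
\[
y=i\psi_2,\qquad \chi=y/s,\qquad \psi^\pm=\psi_1\pm\chi,\qquad h=|\psi_1|^2-|\chi|^2=\re(\psi^+\overline{\psi^-}).
\]
Then $A^2+\kappa|y|^2=m^2$. The structure equations $D_\alpha\psi_\beta=D_\beta\psi_\alpha$ and $\partial_\alpha A_\beta-\partial_\beta A_\alpha=\kappa\im(\psi_\alpha\overline{\psi_\beta})$ give
\begin{gather}
y'=-A\psi_1,\qquad A'=\kappa\re(\psi_1\bar y)=\tfrac{\kappa}{4}s\,(|\psi^+|^2-|\psi^-|^2),\label{eq r}\\
D_0y=-A\psi_0,\qquad \partial_tA=\kappa\re(\psi_0\bar y),\qquad D_0\psi_1=\psi_0' .\label{eq t}
\end{gather}
By \eqref{eq r}, $\chi'+\frac cs\chi+\frac As\psi_1=0$. Hence \eqref{SM} reads
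\begin{align}\label{eq psi0}
\psi_0=i\Big(\psi_1'+\frac cs\psi_1+\frac As\chi\Big)=i\Big(\partial_r+\frac{c\pm A}{s}\Big)\psi^\pm ,
\end{align}
and
\begin{align}\label{eq A0}
\kappa A_0'=\im(\psi_1\overline{\psi_0})=-\frac12h'-\frac cs h .
\end{align}
By \eqref{eq t}, $D_0\psi^\pm=(\partial_r\mp A/s)\psi_0$. Inserting \eqref{eq psi0} yields
\[
i\partial_t\psi^\pm+\Delta_r\psi^\pm-\frac{1\pm2Ac+A^2}{s^2}\psi^\pm=\Big(A_0\mp\frac{A'}{s}\Big)\psi^\pm .
\]
The functions $\Psi^\pm=e^{i(m\pm1)\theta}\psi^\pm$ are smooth across the origin, because $e^{-m\theta J}e$ is a smooth frame there. With $B=A-m$ they solve
\begin{gather}
(i\partial_t+\Delta_{\h^2})\Psi^\pm=\Big(\pm\frac{2m}{1+c}+W^\pm\Big)\Psi^\pm,\label{eq Psi}\\
W^\pm=-\frac\kappa2h+\kappa\int_r^\infty\frac cs\,h\,dr\mp\frac\kappa4(|\psi^+|^2-|\psi^-|^2)+\frac{B(B+2m\pm2c)}{s^2}.\label{eq W}
\end{gather}
We write $\psi=(\psi^+,\psi^-)$, and similarly for other pairs.

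Let $M=\norm{\psi^-}_{2,s}$. We have $E=\frac\pi2(\norm{\psi^+}_{2,s}^2+M^2)$ and
\begin{align}\label{eq Bog}
4\kappa(m-A(r))+\int_0^r|\psi^+|^2s\,dr=\int_0^r|\psi^-|^2s\,dr,\qquad \kappa(m-A)\ge0 .
\end{align}
Since $E$ and $A(\infty)$ are conserved, so is $M$. Also $\norm{\psi^+}_{2,s}\le M$, $\pi M^2\le 2E$ and $|B|\le M^2/4$. In case (S) we have $M^2=E/\pi<4$, so $A\ge1-M^2/4>0$. In both cases, therefore,
\[
z=\frac{y}{A+m},\qquad |z|^2=\frac{|m-A|}{m+A},
\]
takes values in a closed disc $\mathbb D_E$ of radius less than one, which depends only on $E$ and $m$. We recover $y$ and $A$ by
\begin{align}\label{eq yA}
y=Y(z):=\frac{2mz}{1+\kappa|z|^2},\qquad A=m\,\frac{1-\kappa|z|^2}{1+\kappa|z|^2}.
\end{align}
Define the real-linear map
\[
G(z)\xi=\tfrac12(1-\kappa|z|^2)\xi+\kappa z\re(\xi\bar z).
\]
It is symmetric with eigenvalues $\frac12(1\pm|z|^2)$, so it has trace one. Moreover $G(z)Y(z)=mz$. In terms of $z$, \eqref{eq r} and the first two equations in \eqref{eq t} are equivalent to
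\begin{align}\label{eq z}
z'=-G(z)\psi_1=-\frac ms z-G(z)\psi^-,\qquad D_0z=-G(z)\psi_0 .
\end{align}

\subsection{A change of variables between $\h^2$ and $\R^2$}
Put
\[
w^\pm=\Big(\frac{s}{r}\Big)^{1/2}\psi^\pm,\qquad \mathbf w^\pm=e^{i(m\pm1)\theta}w^\pm ,
\]
and regard $\mathbf w^\pm$ as functions on $\R^2$. Then $\norm{w^\pm}_2=\norm{\psi^\pm}_{2,s}$ and $\norm{\psi^\pm}_{p,s}\le\norm{w^\pm}_p$ for $p\ge2$. Equation \eqref{eq Psi} becomes
\begin{align}\label{eq w}
(i\partial_t+\Delta_{\R^2})\mathbf w^\pm=(V^\pm+W^\pm[w])\mathbf w^\pm ,
\end{align}
where
\[
V^\pm=\frac14+\Big((m\pm1)^2-\frac14\Big)\Big(\frac1{s^2}-\frac1{r^2}\Big)\pm\frac{2m}{1+c}
\]
is bounded. To express $W^\pm$ in terms of $w$, set
\[
H=\re(w^+\overline{w^-}),\qquad K=\tfrac14(|w^+|^2-|w^-|^2),\qquad B=\kappa\int_0^rK\,r\,dr .
\]
Then
\begin{align}\label{eq Ww}
W^\pm[w]=-\kappa\frac rs\Big(\frac H2\pm K\Big)+\kappa\int_r^\infty\frac{rc}{s^2}H\,dr+\frac{B(B+2m\pm2c)}{s^2}.
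\end{align}
Replacing $(s,c)$ by $(r,1)$ gives the potentials of Schr\"odinger maps on $\R^2$,
\begin{align}\label{eq W0}
W_0^\pm[w]=-\kappa\Big(\frac H2\pm K\Big)+\kappa\int_r^\infty H\,\frac{dr}r+\frac{B(B+2m\pm2)}{r^2}.
\end{align}

\subsection{Strichartz estimates}
For a time interval $I$, let
\[
\norm{f}_{S(I)}=\norm{f}_{L^\infty_tL^2}+\norm{f}_{L^4_tL^4}+\norm{f}_{L^3_tL^6}+\|r^{1/2}f\|_{L^4_tL^\infty}.
\]
The weighted part of the next lemma appears in \cite{KTV} for $k=0$.

\begin{lemma}\label{lem flat}
Let $k\geq0$ be an integer. Suppose that $f=f(t,r)$ satisfies $(i\partial_t+\Delta_{\R^2})(e^{ik\theta}f)=e^{ik\theta}(F_1+F_2)$ on $I\ni t_0$. Then
\[
\norm f_{S(I)}\lesssim_k\norm{f(t_0)}_2+\norm{F_1}_{L^1_tL^2}+\norm{F_2}_{L^{4/3}_tL^{4/3}} .
\]
\end{lemma}

\begin{proof}
Only the weighted norm is not classical. On the $k$th angular mode, the kernel of $e^{it\Delta}$ with respect to $\rho\,d\rho$ has modulus $|2t|^{-1}|J_k(r\rho/2t)|\lesssim_k|t|^{-1/2}(r\rho)^{-1/2}$. The $TT^*$ argument and fractional integration give the homogeneous estimate. The source terms are handled by Minkowski's inequality and the Christ--Kiselev lemma \cite{CK}.
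\end{proof}

\begin{lemma}[\cite{AP}]\label{lem hyp}
We have
\[
\|e^{it\Delta_{\h^2}}\|_{L^{4/3}\to L^4}\lesssim\Lambda(t):=\min(|t|^{-1/2},|t|^{-3/2}).
\]
Consequently, $e^{it\Delta_{\h^2}}$ maps $L^2(\h^2)$ to $L^4_tL^4_x\cap L^2_tL^4_x(\R\times\h^2)$.
\end{lemma}

\section{Local Theory and Nonlinear Estimates}\label{sec local}

We use the classical local theory of McGahagan \cite{McG}, which is carried over to $\h^2$ in \cite{HWZ,LLOS}.

\begin{proposition}[Local well-posedness]\label{prop LWP}
For regular $u_0$, the problem \eqref{SM} has a unique maximal solution with $u-Q\in C((T_-,T_+);H^k)$ for all $k$. It is equivariant and conserves the energy. If $T_\pm$ is finite, then $\norm{u(t)-Q}_{H^3}$ is unbounded as $t\to T_\pm$.
\end{proposition}

\begin{lemma}\label{lem nonlinear}
Let $\mathcal W$ denote $W^\pm$ or $W^\pm_0$, and let $w,v$ be pairs with $L^2$ norm $O(1)$. Then
\begin{align}
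\norm{\mathcal W[w]}_p&\lesssim\norm w_{2p}^2,\qquad p=2,3,\label{eq n1}\\
\norm{\mathcal W[w]w^\pm-\mathcal W[v]v^\pm}_{4/3}&\lesssim(\norm w_4^2+\norm v_4^2)\norm{w-v}_4 .\label{eq n2}
\end{align}
In the hyperbolic variables,
\begin{align}\label{eq n3}
\norm{W^\pm}_{2,s}\lesssim\norm\psi_{4,s}^2 .
\end{align}
\end{lemma}

\begin{proof}
By Hardy's inequality, the operators
\[
f\mapsto r^{-2}\int_0^rf\,r\,dr,\qquad f\mapsto\int_r^\infty f\,\frac{dr}r
\]
are bounded on $L^p(r\,dr)$ for $1<p<\infty$. We have $r\le s$, $c/s^2\lesssim r^{-2}$ and $|B|\lesssim1$. This gives \eqref{eq n1}. It also gives $\norm{\mathcal W[w]-\mathcal W[v]}_2\lesssim(\norm w_4+\norm v_4)\norm{w-v}_4$, and hence \eqref{eq n2}.

For \eqref{eq n3}, note that $c/s^2\le(c-1)^{-1}$ and $d(c-1)=s\,dr$. So the nonlocal terms in \eqref{eq W} are dominated by the Hardy operator in the variable $c-1$ and by its adjoint.
\end{proof}

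\section{The Proof of the Main Theorem}\label{sec main}

We reduce Theorem \ref{thm main} to two propositions. In both, $u$ is the solution from Proposition \ref{prop LWP}, and (H) or (S) holds.

\begin{proposition}[Key proposition]\label{prop key}
There are $\delta>0$ and $C<\infty$, depending only on $E$ and $m$, such that $\norm w_{S(I)}\le C$ for every compact interval $I\subset(T_-,T_+)$ of length at most $\delta$.
\end{proposition}

\begin{proposition}[Morawetz estimate]\label{prop Mor}
Under the hypotheses of Theorem \ref{thm main}(2),
\[
\int_{T_-}^{T_+}\gamma(t)^2\,dt\lesssim1,\qquad\text{where }\ \gamma(t)=\|(1+c)^{-1/2}\psi(t)\|_{2,s}.
\]
\end{proposition}

These are proved in Sections \ref{sec key} and \ref{sec Mor}. It suffices to consider positive times.

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
Suppose that $T_+<\infty$. In this proof constants may depend on $u$. By Proposition \ref{prop key}, $w\in S([0,T_+))$. By \eqref{eq n1} and Duhamel's formula, $\mathbf w(t)$ converges in $L^2$ as $t\to T_+$. Hence its orbit is precompact in $L^2$.

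We first bound $\partial_tw$, following Kato \cite{Ka}. Apply Lemma \ref{lem flat} and \eqref{eq n2} to $w(t+\varepsilon)-w(t)$. We can split $[0,T_+-\varepsilon)$ into a number of intervals, bounded independently of $\varepsilon$, which are short and on which $w$ and $w(\cdot+\varepsilon)$ are small in $L^4_tL^4$. Iterating over these intervals gives
\[
\sup_t\norm{w(t+\varepsilon)-w(t)}_2\lesssim\norm{w(\varepsilon)-w(0)}_2\lesssim\varepsilon .
\]
So $\norm{\partial_tw}_2\lesssim1$. By \eqref{eq w} and \eqref{eq n1},
\[
\norm{\Delta\mathbf w}_{L^2}\lesssim1+\norm w_6^3 .
\]
Given $\eta>0$, precompactness provides $N$ such that the part of $\mathbf w(t)$ at frequencies above $N$ has $L^2$ norm at most $\eta$ for all $t$. The inequalities of Bernstein and Gagliardo--Nirenberg then give $\norm w_6^3\lesssim N^2+\eta^2\norm{\Delta\mathbf w}_{L^2}$. Taking $\eta$ small, we see that $\mathbf w$ is bounded in $H^2(\R^2)\subset L^\infty$.

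It follows that $du$ is bounded in $L^2\cap L^\infty$. Next, $|\nabla\T(u)|=|\nabla\partial_tu|\lesssim|D_0\psi|$, and the proof of \eqref{eq n1} gives
\[
\norm{D_0\psi}_{2,s}\le\norm{\partial_tw}_2+\norm{A_0}_2\norm w_\infty\lesssim1 .
\]
Integration by parts gives $\norm{\T(u)}_{L^2}^2\lesssim\norm{du}_{L^2}\norm{\nabla\T(u)}_{L^2}\lesssim1$. The image of $u$ is bounded because $A$ is. From $\Delta u=\T(u)-\kappa|du|^2u$, \eqref{eq Poincare} and elliptic regularity, we obtain a bound for $u-Q$ in $H^2$. Differentiating this equation once gives a bound in $H^3$, which contradicts Proposition \ref{prop LWP}.

Thus $T_+=\infty$. The $L^4$ bound follows from Proposition \ref{prop key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
Let $n(t)=\norm{\psi(t)}_{4,s}$. Since $(1+c)^{-1/2}\in L^4(s\,dr)$, we have $\|(1+c)^{-1}\psi\|_{4/3,s}\lesssim\gamma$. By \eqref{eq Psi}, \eqref{eq n3} and Lemma \ref{lem hyp},
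\begin{align}\label{eq duh}
n(t)\le\ell(t)+C\int_0^t\Lambda(t-t')n(t')^3\,dt',
\end{align}
where $\ell=C\|e^{it\Delta_{\h^2}}\Psi(0)\|_{L^4_x}+C\Lambda*\gamma$. Since $\Lambda\in L^{4/3}$, Proposition \ref{prop Mor} gives $\norm\ell_{L^4}\lesssim1$.

\textbf{Step 1: Unit intervals.} On $r\geq1$ we use $s^{1/2}|\psi|=r^{1/2}|w|$ and $s/(1+c)\gtrsim1$. On $r\le1$ we interpolate between $L^2$ and $L^6$. This gives
\[
n^2\lesssim\gamma\,\|r^{1/2}w\|_\infty+\gamma^{1/2}\norm w_6^{3/2}.
\]
Let $I$ be a unit interval. By Proposition \ref{prop key}, $\int_In^4\lesssim1$ and $\int_In^2\lesssim\norm\gamma_{L^2(I)}^{1/2}$. Therefore
\begin{align}\label{eq n3int}
\int_In^3\,dt\lesssim\norm\gamma_{L^2(I)}^{1/4}\lesssim1 .
\end{align}

\textbf{Step 2: The global bound.} Fix a small $\eta>0$. By the pigeonhole principle there is $\delta_1\in(0,1)$, depending only on $\eta$, $E$ and $m$, such that each unit interval contains an interval of length $\delta_1$ on which $\norm n_{L^4}\le\eta$. Let $L$ be a large integer and $\eta_1$ a small number, to be chosen. Split $[0,\infty)$ into $O_{\eta,\eta_1}(1)$ intervals $[a,b)$ on which
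\[
\norm\ell_{L^4}\le\eta/2,\qquad \norm\gamma_{L^2}\le\eta_1 .
\]
It suffices to bound $\norm n_{L^4(a,b)}$. If $b\le a+L+1$, Step 1 does so.

Otherwise, choose $[T-\delta_1,T]\subset[a+L,a+L+1]$ on which $\norm n_{L^4}\le\eta$. For $\tau\ge\delta_1$ we have $\norm\Lambda_{L^4(\tau,\infty)}\lesssim\delta_1^{-1/4}(1+\tau)^{-5/4}$. By Minkowski's inequality and \eqref{eq n3int}, the contribution of $t'<T-\delta_1$ to \eqref{eq duh} has $L^4(T,b)$ norm at most
\[
C\delta_1^{-1/4}\int_0^T(1+T-t')^{-5/4}n(t')^3\,dt'\lesssim\delta_1^{-1/4}\big(\eta_1^{1/4}+L^{-1/4}\big).
\]
Choose $L$ and $\eta_1$ to make this at most $\eta/2$. We estimate the contribution of $t'>T-\delta_1$ by the Hardy--Littlewood--Sobolev inequality, and get
\[
\norm n_{L^4(T,t)}\le\eta+C\big(\eta+\norm n_{L^4(T,t)}\big)^3,\qquad T\le t<b .
\]
For small $\eta$, continuity gives $\norm n_{L^4(T,b)}\le2\eta$. Step 1 controls $[a,T]$. Hence $\norm n_{L^4(0,\infty)}\lesssim1$.

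\textbf{Step 3: Scattering.} The right side of \eqref{eq Psi} now lies in $L^2_tL^{4/3}_x+L^{4/3}_tL^{4/3}_x$. By the dual of Lemma \ref{lem hyp}, $e^{-it\Delta_{\h^2}}\Psi^\pm(t)$ converges in $L^2$. In particular $\psi(t)\to0$ in $L^2$ on bounded sets. Since $|\chi|\lesssim1/s$, it follows that $\norm{\chi(t)}_{2,s}\to0$. Finally, \eqref{eq r} gives $\sup_r|A-m|\le\norm{\psi_1}_{2,s}\norm\chi_{2,s}\to0$.
\end{proof}

\section{Euclidean Approximations}\label{sec euc}

Call a pair $v=(v^+,v^-)$ in $L^2(r\,dr)$ \emph{compatible} if
\begin{align}\label{eq compat}
\big(r(v^+-v^-)\big)'=-\Big(m+\frac\kappa4\int_0^r(|v^+|^2-|v^-|^2)\,r\,dr\Big)(v^++v^-).
\end{align}
This is the flat form of \eqref{eq r}. For the parameters in the next theorem, compatible pairs are the gauge fields of $m$-equivariant maps on $\R^2$ which equal $\pp$ at the origin and at infinity. Such a map has energy $\pi\norm{v^-}_2^2$.

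\begin{theorem}[Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT1,BIKT2}]\label{thm BIKT}
Let $\kappa=-1$, $m\ge1$ and $M<\infty$, or let $\kappa=m=1$ and $M<2$. There is $C_0=C_0(M,m)$ with the following property. For every compatible pair $v_0$ with $\|v_0^\pm\|_2\le M$, the system
\begin{align}\label{eq flat}
(i\partial_t+\Delta_{\R^2})\mathbf v^\pm=W_0^\pm[v]\,\mathbf v^\pm,\qquad \mathbf v^\pm=e^{i(m\pm1)\theta}v^\pm,
\end{align}
has a global solution $v\in C(\R;L^2)$ with data $v_0$. It conserves $\norm{v^\pm}_2$ and satisfies $\norm v_{L^4_tL^4}\le C_0$.
\end{theorem}

We have stated these results in the gauge form in which they are proved. The dependence of $C_0$ on $M$ and $m$ alone comes from the exclusion there of a counterexample of minimal energy.

The pair $w(t)$ need not be compatible. The next lemma repairs this at the cost of a correction which is one derivative smoother than $w$.

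\begin{lemma}[Approximation of the data]\label{lem data}
Fix a time and write $w=w(t)$. There is a compatible pair $v_0$ with $v_0^-=w^-$, $\|v_0^+\|_2\le M$, and
\[
\big\|e^{i(m+1)\theta}(v_0^+-w^+)\big\|_{H^1(\R^2)}\lesssim1 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Construction.} We solve the flat version of \eqref{eq z},
\begin{align}\label{eq ztilde}
\tilde z'=-\frac mr\tilde z-G(\tilde z)w^-,\qquad \tilde z(0)=0 .
\end{align}
Since $w^-$ is bounded, the integral equation $\tilde z=-r^{-m}\int_0^rr^mG(\tilde z)w^-\,dr$ is solvable near $r=0$ by contraction. As long as $|\tilde z|<1$, define $\tilde y$ and $\tilde A$ from $\tilde z$ by \eqref{eq yA}, and put
\[
v_0^-=w^-,\qquad v_0^+=w^-+2\tilde y/r,\qquad \tilde\psi_1=w^-+\tilde y/r .
\]
Then $\tilde z'=-G(\tilde z)\tilde\psi_1$, so
\[
\tilde y'=-\tilde A\tilde\psi_1,\qquad \tilde A'=\tfrac\kappa4r\,(|v_0^+|^2-|v_0^-|^2).
\]
These two equations give \eqref{eq compat}, and also the analogue of \eqref{eq Bog}:
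\[
4\kappa(m-\tilde A(r))+\int_0^r|v_0^+|^2r\,dr=\int_0^r|w^-|^2r\,dr\le M^2 .
\]
Both terms on the left are nonnegative. Hence $\tilde z$ stays in $\mathbb D_E$ and exists for all $r$, and $\|v_0^+\|_2\le M$. We have
\[
v_0^+-w^+=2f,\qquad f=\frac{Y(\tilde z)}r-\frac{Y(z)}{\sqrt{rs}} .
\]
It remains to bound $f$, $f/r$ and $f'$ in $L^2(r\,dr)$.

\textbf{Step 2: The region $r\le1$.} Let $g=\tilde z-z$. By \eqref{eq z} and \eqref{eq ztilde},
\[
g'=-\frac mrg-\big(G(\tilde z)-G(z)\big)w^-+\mathcal R,\qquad
\mathcal R=m\Big(\frac1s-\frac1r\Big)z+G(z)(\psi^--w^-).
\]
Here $|\mathcal R|\lesssim r+r^2|w^-|$. Since $C|w^-|\le m/r+C^2r|w^-|^2$, we obtain
\[
|g|'\le C^2r|w^-|^2|g|+|\mathcal R|\qquad\text{a.e.}
\]
The coefficient $r|w^-|^2$ has integral at most $M^2$, and $g(0)=0$. By Gronwall's inequality and Cauchy--Schwarz,
\[
|g(r)|\lesssim\int_0^r|\mathcal R|\,dr\lesssim r^2 .
\]
The equation for $g$ then gives $|g'|\lesssim r+r^2|w^-|$. Now write
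\[
f=\frac{Y(\tilde z)-Y(z)}{r}+Y(z)\Big(\frac1r-\frac1{\sqrt{rs}}\Big).
\]
The last factor is $O(r)$, with bounded derivative. Also $Y$ is smooth on $\mathbb D_E$, and $|z'|\lesssim r^{-1}+|w^-|$. It follows that $|f|\lesssim r$ and $|f'|\lesssim1+r|w^-|$, which suffices.

\textbf{Step 3: The region $r\ge1$.} Here we estimate the two terms of $f$ separately. They equal $\frac12(v_0^+-v_0^-)$ and $\frac12(w^+-w^-)$, so they are bounded in $L^2$. Since $|\tilde y'|\lesssim|v_0|$ and $|y'|\lesssim|\psi|\le|w|$, we also have $|f'|\lesssim|v_0|+|w|$.
\end{proof}

\begin{lemma}[Approximation of the equation]\label{lem eqn}
If $\norm w_2\lesssim1$, then
\[
\norm{W^\pm[w]-W_0^\pm[w]}_2\lesssim1+\|r^{1/2}w\|_\infty .
\]
\end{lemma}

\begin{proof}
The function $B$ is the same in \eqref{eq Ww} and \eqref{eq W0}, and it is bounded. The coefficients satisfy
\[
\Big|\frac rs-1\Big|+\Big|\frac{r^2c}{s^2}-1\Big|+\Big|\frac{r^2}{s^2}-1\Big|\lesssim\min(r^2,1).
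\]
So the terms containing $B$ differ by $O(\min(1,r^{-2}))$, which lies in $L^2(r\,dr)$. By Hardy's inequality, the other terms differ in $L^2$ by at most
\[
C\norm{\min(r^2,1)|w|^2}_2\lesssim\|r^{1/2}w\|_\infty\norm w_2 .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop key}}\label{sec key}

\begin{proof}[Proof of Proposition \ref{prop key}]
Let $I=[t_0,t_1]$ with $|I|\le\delta\le1$. Apply Lemma \ref{lem data} to $w(t_0)$, and let $v$ be the solution of \eqref{eq flat} with $v(t_0)=v_0$. Theorem \ref{thm BIKT} applies, because $M<2$ in case (S). Thus $\norm v_{L^4_tL^4}\le C_0$, and $C_0$ is bounded in terms of $E$ and $m$.

Assume that
\begin{align}\label{eq boot}
\norm w_{L^4_tL^4(I)}\le C_0+1 .
\end{align}
By Lemma \ref{lem flat} and \eqref{eq n1}, this implies $\norm w_{S(I)}\lesssim1$. We will improve the right side of \eqref{eq boot} to $C_0+\frac12$. The proposition then follows by continuity in $t_1$.

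Subtracting \eqref{eq flat} from \eqref{eq w} gives
\[
(i\partial_t+\Delta_{\R^2})(\mathbf w^\pm-\mathbf v^\pm)=V^\pm\mathbf w^\pm+\big(W^\pm[w]-W_0^\pm[w]\big)\mathbf w^\pm+\big(W_0^\pm[w]\mathbf w^\pm-W_0^\pm[v]\mathbf v^\pm\big).
\]
We estimate the data and the first two source terms. By Lemma \ref{lem data} and the embedding $H^1\subset L^4$,
\[
\big\|e^{i(t-t_0)\Delta_{\R^2}}(\mathbf w-\mathbf v)(t_0)\big\|_{L^4_tL^4(I)}\lesssim\delta^{1/4}.
\]
Next, $\norm{V^\pm w^\pm}_{L^1_tL^2(I)}\lesssim\delta$. By Lemma \ref{lem eqn} and H\"older's inequality in time,
\[
\big\|(W^\pm[w]-W_0^\pm[w])w^\pm\big\|_{L^{4/3}_tL^{4/3}(I)}
\lesssim\big(\delta^{1/2}+\delta^{1/4}\|r^{1/2}w\|_{L^4_tL^\infty}\big)\norm w_{L^4_tL^4}\lesssim\delta^{1/4}.
\]

Put $\phi(t)=\norm{w(t)-v(t)}_4$ and $a(t)=\norm{w(t)}_4^2+\norm{v(t)}_4^2$. Then $\norm a_{L^2(I)}\lesssim1$. Lemma \ref{lem flat} and \eqref{eq n2} give
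\[
\norm\phi_{L^4(t_0,t)}\le C\delta^{1/4}+C\norm{a\phi}_{L^{4/3}(t_0,t)},\qquad t\in I .
\]
Split $I$ into $O(1)$ intervals $[\tau_{j-1},\tau_j]$ on which $C\norm a_{L^2}\le\frac12$. Then
\[
\norm\phi_{L^4(t_0,\tau_j)}\le2C\delta^{1/4}+2C\norm a_{L^2(I)}\norm\phi_{L^4(t_0,\tau_{j-1})} .
\]
By induction $\norm\phi_{L^4(I)}\lesssim\delta^{1/4}$. This is at most $\frac12$ if $\delta=\delta(E,m)$ is small.
\end{proof}

\section{Proof of Proposition \ref{prop Mor}}\label{sec Mor}

In this section $Q\equiv\pp$. Set $\beta=E/4\pi$ in case (S) and $\beta=E/8\pi$ in case (H), so that $\beta<1$.

\begin{lemma}\label{lem pointwise}
At every time and every radius, $|z|^2\le\beta(1-\sigma^2)$.
\end{lemma}

\begin{proof}
Let $\varrho=d(u,\pp)$ and $\zeta=|z|$. Then $\zeta=\tan(\varrho/2)$ in case (S), and $\zeta=\tanh(\varrho/2)$ in case (H). Use the variable $x=\log\sigma\in(-\infty,0)$, for which $dx=dr/s$. The function $\zeta$ is less than one and vanishes at both ends. Since $|\partial_ru|\ge|\varrho'|$ and $m\ge1$,
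\begin{align}\label{eq energy}
\frac E{4\pi}\ge\int_{-\infty}^0\frac{\zeta_x^2+\zeta^2}{(1+\kappa\zeta^2)^2}\,dx .
\end{align}
Fix $x_0=\log\sigma_0$, and put $\zeta_0=\zeta(x_0)$ and $\nu=\zeta_0^2/(1-\sigma_0^2)$. We must show that $\nu\le\beta$. Replacing $\zeta$ by $\min(\zeta,\zeta_0)$ does not increase the integral in \eqref{eq energy}, so we may assume $\zeta\le\zeta_0$. From $\sigma_0\zeta_0=-\int_{x_0}^0e^x(\zeta_x+\zeta)\,dx$ and Cauchy--Schwarz,
\begin{align}\label{eq CS}
\int_{x_0}^0(\zeta_x+\zeta)^2\,dx\ge2\sigma_0^2\nu .
\end{align}
We use $\zeta_x^2+\zeta^2\ge2\zeta\zeta_x$ for $x<x_0$, and $\zeta_x^2+\zeta^2=(\zeta_x+\zeta)^2-2\zeta\zeta_x$ for $x>x_0$.

In case (H) we drop the denominator in \eqref{eq energy}. This gives $E/4\pi\ge2\zeta_0^2+2\sigma_0^2\nu=2\nu$, as required.

In case (S) we use \eqref{eq CS} and $1+\zeta_0^2\le2$ to get
\[
\beta\ge\frac{2\zeta_0^2}{1+\zeta_0^2}+\frac{2\sigma_0^2\nu}{(1+\zeta_0^2)^2}
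\ge\frac{\nu(2-\sigma_0^2)}{1+\nu(1-\sigma_0^2)}\ge\min(\nu,1).
\]
Since $\beta<1$, it follows that $\nu\le\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop Mor}]
Define $P_\alpha=\im(\psi_\alpha\bar z)$ for $\alpha=0,1$. By \eqref{eq t} and \eqref{eq z},
\[
\partial_tP_1-P_0'=-\im(\psi_1\overline{G\psi_0})-\im(G\psi_1\,\overline{\psi_0})=-(\operatorname{tr}G)\im(\psi_1\overline{\psi_0}).
\]
Since $\operatorname{tr}G=1$, \eqref{eq A0} turns this into
\begin{align}\label{eq momentum}
\partial_tP_1=P_0'+\frac12h'+\frac csh .
\end{align}
By \eqref{eq psi0}, \eqref{eq z} and the identity $A/(A+m)=\frac12(1-\kappa|z|^2)$,
\begin{align}\label{eq P0}
P_0=\frac1s\big(s\re(\psi_1\bar z)\big)'+\re(\psi_1\overline{G\psi_1})+\frac12(1-\kappa|z|^2)|\chi|^2 .
\end{align}

Multiply \eqref{eq momentum} by $\sigma s=c-1$ and integrate in $r$. There are no boundary terms, because $u-\pp\in H^k$ for all $k$. We have $(\sigma s)'=s$ and $\sigma c/s-\frac12=\frac12\sigma^2$. The first term of \eqref{eq P0} integrates to zero against $s\,dr$. Therefore
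\[
-\frac d{dt}\int_0^\infty\sigma P_1\,s\,dr=\int_0^\infty\Big[\re(\psi_1\overline{G\psi_1})+\frac{1-\kappa|z|^2}2|\chi|^2-\frac{\sigma^2}2\big(|\psi_1|^2-|\chi|^2\big)\Big]s\,dr .
\]
The smaller eigenvalue of $G$ is $\frac12(1-|z|^2)$. So, by Lemma \ref{lem pointwise}, the bracket is at least
\[
\frac12(1-\sigma^2-|z|^2)\big(|\psi_1|^2+|\chi|^2\big)\ge\frac{1-\beta}{2}(1-\sigma^2)\frac{|\psi|^2}{2}=\frac{1-\beta}2\cdot\frac{|\psi|^2}{1+c}.
\]
On the other hand, $|z'|\le|\psi_1|$ by \eqref{eq z}, so \eqref{eq Poincare} gives
\[
\Big|\int_0^\infty\sigma P_1\,s\,dr\Big|\le\norm{\psi_1}_{2,s}\norm z_{2,s}\le2\norm{\psi_1}_{2,s}^2\le\frac{2E}\pi .
\]
Integrating in time completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm fail}}\label{sec fail}

Throughout this section $\mathcal N=\h^2$ and $\varrho=d(u,\pp)$. Thus $u_3=\cosh\varrho$, $|X(u)|=\sinh\varrho$ and $|\nabla\varrho|\le|du|$.

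\begin{proof}[Proof of part (1)]
By \eqref{eq r}, \eqref{eq t} and \eqref{eq psi0}, $s\,\partial_tA=-\kappa\big(s\im(\psi_1\bar y)\big)'$. Hence $\int(u_3-1)\,dx$ is conserved. Since $\varrho$ is bounded in terms of $E$, \eqref{eq Poincare} gives
\[
\int_{\h^2}(u_3-1)\,dx\le\frac12\norm\varrho_{L^2}^2+C\norm\varrho_{L^4}^4\le4E+C\norm\varrho_{L^4}^4 .
\]
The hypothesis now yields \eqref{eq nodecay}.
\end{proof}

\begin{proof}[Proof of part (2)]
By finite speed of propagation, $\varrho(t)$ has compact support. The charge is conserved because $X$ is a Killing field. We use \eqref{eq Poincare}, the inequality $\sinh^2\varrho\le\varrho^2+\varrho^4e^{2\varrho}$, and the bound $\norm{\partial_tu}_{L^2}\norm{du}_{L^2}\le E_w$. They give
\[
q^2\le\norm{\partial_tu}_{L^2}^2\norm{\sinh\varrho}_{L^2}^2\le4E_w^2+2E_w\norm\varrho_{L^4}^2\Big(\int_{\h^2}\varrho^4e^{4\varrho}\,dx\Big)^{1/2}.
\]
Trudinger's inequality on unit balls, summed over a cover of bounded overlap, gives $\norm f_{L^p(\h^2)}\le C\sqrt p\,\norm f_{H^1(\h^2)}$ for $p\ge2$. Expanding the exponential, we see that the last integral is bounded in terms of $E_w$. Since $q^2>4E_w^2$, we obtain \eqref{eq nodecay}.
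\end{proof}

\begin{proof}[Proof of part (3)]
For a real function $\varrho(r)$, let
\[
U_\varrho=(\sinh\varrho\cos m\theta,\ \sinh\varrho\sin m\theta,\ \cosh\varrho).
\]
Let $F(\varrho)=\cosh\varrho-1$ for Schr\"odinger maps, and $F(\varrho)=\frac12\sinh^2\varrho$ for wave maps. Put
\[
\mathcal E(\varrho)=\frac{E(U_\varrho)}{2\pi}=\frac12\int_0^\infty\Big(\varrho'^2+\frac{m^2\sinh^2\varrho}{s^2}\Big)s\,dr,\qquad
\mathcal F(\varrho)=\int_0^\infty F(\varrho)\,s\,dr .
\]

\textbf{Step 1: Compactly supported data.} Fix $\varphi\in C_c^\infty((-1,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. Let $\varrho_R(r)=R\,\varphi(r-R)$. For large $R$,
\[
\mathcal E(\varrho_R)\le Cm^2R^2e^R,\qquad \mathcal F(\varrho_R)\ge C^{-1}e^{2R}.
\]
So $\mathcal F(\varrho_R)/\mathcal E(\varrho_R)\to\infty$, and $u_0=U_{\varrho_R}$ satisfies the hypothesis of part (1) for large $R$.

For wave maps take the same $u_0$, and let $\partial_tu(0)=\Omega X(u_0)$ with $\Omega=\norm{du_0}_{L^2}/\norm{\sinh\varrho_R}_{L^2}$. Then
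\[
\frac q{E_w}=\frac{\norm{\sinh\varrho_R}_{L^2}}{\norm{du_0}_{L^2}}\to\infty ,
\]
so the hypothesis of part (2) holds for large $R$.

\textbf{Step 2: Periodic solutions.} Fix $R$ with $\mathcal F(\varrho_R)>4\mathcal E(\varrho_R)$. We minimize $\mathcal E-\frac14\mathcal F$ over radial $\varrho\in H^1(\h^2)$ with $\mathcal F(\varrho)\le\mathcal F(\varrho_R)$. The infimum is negative, so $\mathcal E$ is bounded along a minimizing sequence. The inequalities
\[
\cosh\varrho(r)-1\le\int_0^r|\varrho'\sinh\varrho|\,dr\le\mathcal E,\qquad
|\varrho(r)|\le\int_r^\infty|\varrho'|\,dr\le Ce^{-r/2}\mathcal E^{1/2}\quad(r\ge1)
\]
show that the sequence is dominated by $Ce^{-r/2}$. A subsequence converges weakly in $H^1$ and locally uniformly on $(0,\infty)$ to some $\varrho$. Write
\[
\mathcal E-\frac14\mathcal F=\frac12\int\Big(\varrho'^2-\frac{\varrho^2}4\Big)s\,dr+\frac{m^2}2\int\frac{\sinh^2\varrho}{s}\,dr-\frac14\int\Big(F(\varrho)-\frac{\varrho^2}2\Big)s\,dr .
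\]
The first term is a nonnegative quadratic form by \eqref{eq Poincare}, so it is weakly lower semicontinuous. Fatou's lemma applies to the second term and to the constraint. The third integrand is $O(\varrho^4)s=O(e^{-r})$, so that term converges by dominated convergence. Hence $\varrho$ is a minimizer, and it is nonzero because the infimum is negative.

There is thus a Lagrange multiplier $\omega\le\frac14$ such that
\[
-\Delta_r\varrho+\frac{m^2\sinh\varrho\cosh\varrho}{s^2}=\omega\,\partial_\varrho F(\varrho).
\]
Testing with $\varrho$ shows that $\omega>0$. The map $U=U_\varrho$ is continuous and has finite energy. It solves $\T(U)=-\omega\nabla F$ away from the origin, and hence weakly on $\h^2$, because a point has zero capacity. By elliptic regularity it is smooth.

In the Schr\"odinger case $J\nabla F=X$, so $R_{-\omega t}U$ solves \eqref{SM}. In the wave case $\nabla_XX=-\nabla F$, so $R_{\sqrt\omega\,t}U$ is a wave map. These are the required periodic solutions.
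\end{proof}

\end{document}
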